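\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcX}{\mathcal{X}}

\title{A short proof of the heat kernel formulas on diamond fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Alonso Ruiz's formulas for the heat kernels on generalized diamond fractals and on their approximating graphs. A point of such a space is described by an angle and a sequence of labels. Expansion in a Haar basis of the label space turns the gluing of branches into Dirichlet conditions on the circle, and summation over the basis gives the formulas. One computation covers the graphs and the fractal, with no induction on the level. It also shows that the growth assumption on the parameters is necessary for a continuous kernel and is not needed off the diagonal.
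\end{abstract}

\maketitle

\section{Introduction}

The heat kernel of a space can seldom be written down. The circle and the interval are exceptions, because Fourier series diagonalize their Laplacians. On a more singular space, one can hope for a formula when symmetry reduces the heat equation to these two cases.

Diamond fractals are spaces of this kind. They are scaling limits of the diamond hierarchical lattices of statistical mechanics~\cite{BO79}, in which at stage $i$ every edge is cut into $j_i$ pieces and every piece is replaced by $n_i$ parallel copies. For constant parameters their spectrum was studied by Akkermans, Dunne and Teplyaev~\cite{ADT09}. Hambly and Kumagai~\cite{HK10} constructed the diffusion and estimated its heat kernel when $j_i=n_i=2$; see~\cite{Ner26} for diffusions on more general hierarchical lattices.

Alonso Ruiz~\cite{AR18} expressed the heat kernel of a general diamond fractal through those of the circle and of intervals. Her argument, the only one we know of, starts from the formula and verifies it. The integral operator on the $i$-th graph is split, cell by cell, into a symmetric and an antisymmetric part. The properties of a Feller semigroup are then checked one at a time and propagated by induction on $i$, and a separate argument carries them to the inverse limit. The sequel~\cite{AR21} quotes the result and rewrites it as a series.

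The purpose of this note is to derive the formulas directly from the energy. In suitable coordinates, a function on the fractal is a function $f(\eta,w)$ of an angle $\eta$ and a label sequence $w$. The energy differentiates only in $\eta$. The gluing says that, when $\eta$ is a $k$-th subdivision point, $f$ does not depend on $w_k,w_{k+1},\dots$; equivalently, its Haar coefficients of level $k$ and higher vanish there. The energy is therefore an orthogonal sum of one-dimensional energies with Dirichlet conditions (Lemma~\ref{L:main}), and the kernel can be read off. This one lemma replaces the cell-by-cell computations, the induction and the separate treatment of the limit semigroup. Positivity and the semigroup law are automatic, since the semigroup comes from a Dirichlet form.

The ingredients have a history. The splitting of a function into its mean over the branches and a remainder with Dirichlet conditions is used by Barlow, Pitman and Yor~\cite{BPY89} for Walsh's Brownian motion, and it is the key step in~\cite{AR18}. It gives the spectrum of Laakso spaces in~\cite{RS09}. Closest to our argument is the work of Steinhurst and Teplyaev~\cite{ST21}, who iterate this splitting to decompose the Laplacian on the projective limits of Barlow and Evans~\cite{BE04}, and who also write the limit energy as an integral over the product of the label spaces. Reductions of symmetric metric graphs to one-dimensional problems appear in~\cite{NS00,BL20}, and heat kernels on ultrametric spaces are expressed through averaging operators in~\cite{BGPW14}. Our contribution is to perform all the splittings at once and to observe that this already proves the formulas. Our proofs use no result from these papers, only the two classical kernels and textbook facts about Dirichlet forms.

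Section~\ref{S:spaces} introduces the spaces and their energy, and Section~\ref{S:results} states the results. The lemma is proved in Section~\ref{S:functions}, and the results are deduced from it in Section~\ref{S:semigroup}. Numbered statements of~\cite{AR18} are cited from its arXiv version.

\section{Diamond fractals in product coordinates}\label{S:spaces}

\subsection{Projective limit}
Fix integers $j_\ell,n_\ell\geq2$ for $\ell\geq1$, and put
\[
J_i=j_1\cdots j_i,\qquad N_i=n_1\cdots n_i,\qquad L_i=\pi/J_i,\qquad [n]=\{1,\dots,n\},
\]
with $J_0=N_0=1$. On $\Sone=\mathbb R/2\pi\mathbb Z$ consider the increasing grids
\[
G_0=\emptyset,\qquad G_i=\{rL_i : 0\leq r<2J_i\}\quad(i\geq1).
\]
For $i\geq 1$, the components of $\Sone\setminus G_i$ are called \emph{$i$-arcs}.

Let $F_0=\Sone$, with arc length $\mu_0$. Given $F_{i-1}$, let $B_i$ be the set of its points lying over $G_i$. The metric graph $F_i$ is obtained from $F_{i-1}\times[n_i]$ by collapsing $\{x\}\times[n_i]$ to a point for each $x\in B_i$. Its measure $\mu_i$ is the image of the product of $\mu_{i-1}$ and the uniform probability on $[n_i]$, and $\phi_i\colon F_i\to F_{i-1}$ forgets the new label. The \emph{diamond fractal} $(F_\infty,\mu_\infty)$ is the inverse limit of this system.

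Throughout, $m\in\{0,1,\dots,\infty\}$, whereas the indices $i,k,\ell$ are finite. Let $W_m=\prod_{1\leq\ell\leq m}[n_\ell]$, and let $\nu$ be the product of the uniform probabilities. Then $F_m$ is the quotient of $\Sone\times W_m$ by the identifications
\begin{equation}\label{E:glue}
(\eta,w)\sim(\eta,w')\quad\Longleftrightarrow\quad w_k=w'_k\ \text{ for all }1\leq k\leq m\text{ with }\eta\notin G_k,
\end{equation}
and $\mu_m$ is the image of $d\eta\otimes\nu$. For finite $m$ this restates the construction. For $m=\infty$, the induced map from $\Sone\times W_\infty$ to the inverse limit is continuous and has the fibers~\eqref{E:glue}; by compactness it is onto and a quotient map.

In particular, $F_m$ is compact and $\mu_m$ has full support. Since only countably many angles are affected by~\eqref{E:glue}, we have $L^2(F_m,\mu_m)=L^2(\Sone\times W_m)$. For $i\leq m$, the projection $\Phi_i\colon F_m\to F_i$ keeps the angle and the first $i$ labels, and we write $\Phi_i^*f=f\circ\Phi_i$.

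\subsection{Cell structure and energy}
We always write $x=(\eta,w)$ and $y=(\eta',w')$.

\begin{definition}
Let $1\leq i\leq m$. Two points $x,y\in F_m$ lie in the same \emph{$i$-bundle} if $\eta,\eta'$ belong to the same $i$-arc and $w_\ell=w'_\ell$ for all $\ell<i$. In that case $\theta_x,\theta_y\in(0,L_i)$ denote the positions of $\eta,\eta'$ along the arc. They lie in the same \emph{$i$-cell} if in addition $w_i=w'_i$.
\end{definition}

Thus the $i$-cells of $F_i$ are its open edges, and a bundle consists of $n_i$ parallel edges. Let $V_k\subseteq L^2(W_m,\nu)$ be the $N_k$-dimensional space of functions of $w_1,\dots,w_k$ alone.

\begin{definition}
The energy on $F_m$ and its domain are
\begin{align*}
\mcE^{F_m}(f,g)&=\int_{W_m}\int_{\Sone}\partial_\eta f\,\partial_\eta g\;d\eta\,d\nu,\\
\mcF^{F_m}&=\big\{f\in L^2(W_m;H^1(\Sone)) : f(\eta,\cdot)\in V_{k-1}\text{ for all }1\leq k\leq m,\ \eta\in G_k\big\}.
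\end{align*}
\end{definition}

For finite $m$, the gluing conditions $f(\eta,\cdot)\in V_{k-1}$ say that $f$ respects~\eqref{E:glue}. So $\mcF^{F_m}$ consists of the continuous functions on $F_m$ that are $H^1$ on each edge $I$, and the energy is $N_m^{-1}\sum_I\int_I f'g'$. This is the cable system form of~\cite[Remark 5.2]{AR18}. We shall see in Section~\ref{S:functions} that $\mcF^{F_m}$ is dense in $L^2$, and that the form on $F_\infty$ is the closure of the lifted cable system forms. It is thus the limit form of~\cite{ST21} and~\cite[Remark 6.2]{AR18}.

The form is closed, because point evaluations are bounded on $H^1(\Sone)$. Replacing $f$ by $(0\vee f)\wedge1$ preserves the gluing conditions and does not increase $|\partial_\eta f|$. Hence $(\mcE^{F_m},\mcF^{F_m})$ is a Dirichlet form. By~\cite[Theorems 1.3.1 and 1.4.1]{FOT94}, it determines a strongly continuous symmetric semigroup $P_t^{F_m}$ on $L^2(F_m,\mu_m)$ such that $0\leq f\leq1$ implies $0\leq P_t^{F_m}f\leq1$ almost everywhere.

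A \emph{heat kernel} on $F_m$ is an integral kernel $p_t^{F_m}(x,y)$ of $P_t^{F_m}$ that is continuous on $(0,\infty)\times F_m\times F_m$. There is at most one, since $\mu_m$ has full support.

\section{Main results}\label{S:results}

The heat kernels of $d^2/d\eta^2$ on the circle, and on $[0,L_i]$ with Dirichlet conditions, are
\begin{align}
p_t^{F_0}(\eta,\eta')&=\frac1{2\pi}+\frac1\pi\sum_{r\geq1}e^{-r^2t}\cos r(\eta-\eta'),\notag\\
p_t^{[0,L_i]_D}(\theta,\theta')&=\frac{2J_i}{\pi}\sum_{r\geq1}e^{-r^2J_i^2t}\sin(rJ_i\theta)\sin(rJ_i\theta')\label{E:Dir}\\
&=J_i\big(p^{F_0}_{J_i^2t}(J_i\theta,J_i\theta')-p^{F_0}_{J_i^2t}(J_i\theta,-J_i\theta')\big).\notag
\end{align}
The next two statements are Theorems 3.1, 3.2 and 3.4 of~\cite{AR18}.

\begin{theorem}\label{T:finite}
For arbitrary parameters and every $i\geq1$, the graph $F_i$ has a heat kernel, and
\[
p_t^{F_i}(x,y)=p_t^{F_{i-1}}(\phi_i(x),\phi_i(y))+
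\begin{cases}
(n_i-1)N_{i-1}\,p_t^{[0,L_i]_D}(\theta_x,\theta_y)&\text{in case {\rm(a)}},\\[2pt]
-N_{i-1}\,p_t^{[0,L_i]_D}(\theta_x,\theta_y)&\text{in case {\rm(b)}},\\[2pt]
0&\text{otherwise}.
\end{cases}
\]
Here {\rm(a)} means that $x,y$ lie in the same $i$-cell, and {\rm(b)} that they lie in different $i$-cells of the same $i$-bundle.
\end{theorem}

For the fractal, \cite{AR18} assumes that $N_ie^{-J_i^2t}$ has a finite limit for all small $t>0$. We use this only through its consequence
\begin{equation}\label{E:A}
\sup_{i}N_ie^{-J_i^2t}<\infty\qquad\text{for all }t>0.
\end{equation}
For $x,y\in F_\infty$, let $i_*=i_*(x,y)$ be the supremum of those $i\geq1$ for which $x,y$ lie in the same $i$-bundle, with $i_*=0$ if there are none.

\begin{theorem}\label{T:limit}
Under~\eqref{E:A}, the fractal $F_\infty$ has a heat kernel, and
\begin{equation}\label{E:limit}
p_t^{F_\infty}(x,y)=\lim_{i\to\infty}p_t^{F_i}(\Phi_i(x),\Phi_i(y))
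\end{equation}
uniformly on $[t_0,\infty)\times F_\infty\times F_\infty$ for every $t_0>0$. If $i_*<\infty$, as is the case whenever $x\neq y$, then
\begin{equation}\label{E:istar}
p_t^{F_\infty}(x,y)=p_t^{F_{i_*}}(\Phi_{i_*}(x),\Phi_{i_*}(y)).
\end{equation}
\end{theorem}

When $i_*=\infty$, formula~\eqref{E:istar} is to be read as~\eqref{E:limit}. We also recover the pointwise properties of the semigroups stated in \cite[Propositions 5.2 and 6.2, Lemma 6.1]{AR18}.

\begin{proposition}\label{P:Feller}
Let $m\leq\infty$, and assume~\eqref{E:A} if $m=\infty$. The operators
\[
T_t^{F_m}f(x)=\int_{F_m}p_t^{F_m}(x,y)f(y)\,\mu_m(dy),\qquad T_0^{F_m}=\operatorname{id},
\]
form a strongly continuous, conservative, symmetric Markov semigroup on $C(F_m)$. It is strong Feller, it is the transition semigroup of a diffusion, and
\begin{equation}\label{E:intertwine}
T_t^{F_m}\Phi_i^*=\Phi_i^*T_t^{F_i}\qquad(i\leq m).
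\end{equation}
\end{proposition}

\section{Function spaces}\label{S:functions}

Choose a Haar basis $\mcX$ of $L^2(W_m,\nu)$ as follows. Start with the constant $1$, which spans $V_0$, and for each $1\leq k\leq m$ extend the orthonormal basis of $V_{k-1}$, in any way, to one of $V_k$. Write $|\chi|=k$ if $\chi$ is added at step $k$, and give the constant level $0$. The system is complete because $\bigcup_kV_k$ is dense. Put
\[
f_\chi(\eta)=\int_{W_m}f(\eta,w)\chi(w)\,\nu(dw),\qquad
H_k=\{u\in H^1(\Sone) : u=0\text{ on }G_k\},
\]
where $H_k$ carries the $H^1$ norm.

\begin{lemma}\label{L:main}
The map $f\mapsto(f_\chi)_{\chi\in\mcX}$ is unitary from $L^2(F_m,\mu_m)$ onto $\bigoplus_\chi L^2(\Sone)$. It takes $\mcF^{F_m}$ onto $\bigoplus_\chi H_{|\chi|}$, and
\[
\mcE^{F_m}(f,f)=\sum_{\chi\in\mcX}\int_{\Sone}|f_\chi'|^2\,d\eta .
\]
\end{lemma}

\begin{proof}
For any Hilbert space $H$, expansion in $\mcX$ is unitary from $L^2(W_m;H)$ onto $\bigoplus_\chi H$. Taking $H=L^2(\Sone)$ and $H=H^1(\Sone)$ gives the first assertion and the energy identity.

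Now let $f\in L^2(W_m;H^1(\Sone))$. For every $\eta$, the numbers $f_\chi(\eta)$ are the coefficients of $f(\eta,\cdot)$. Hence $f(\eta,\cdot)\in V_{k-1}$ if and only if $f_\chi(\eta)=0$ whenever $|\chi|\geq k$. The gluing conditions therefore say exactly that each $f_\chi$ vanishes on $\bigcup_{k\leq|\chi|}G_k=G_{|\chi|}$.
\end{proof}

Let $\mcC$ be the linear span of the products $(u\otimes\chi)(\eta,w)=u(\eta)\chi(w)$ with $u\in H_{|\chi|}$. By the lemma, $\mcC$ is dense in $L^2(F_m,\mu_m)$ and in $\mcF^{F_m}$. By the lemma at finite levels, $\mcC=\bigcup_{i\leq m}\Phi_i^*\mcF^{F_i}$. This proves the two claims left open in Section~\ref{S:spaces}. It also shows that $\mcC$ is a unital algebra of continuous functions. It separates points, as piecewise linear functions do on each graph, so it is dense in $C(F_m)$ by the Stone--Weierstrass theorem.

\section{Heat semigroup on the approximations and on the fractal}\label{S:semigroup}

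\subsection{Heat kernel}
Let $Q_t^k$ be the semigroup on $L^2(\Sone)$ of the form $\int|u'|^2$ with domain $H_k$, and let $q_t^k$ be its kernel. Then $q_t^0=p_t^{F_0}$. For $k\geq1$, the space $H_k$ is the direct sum of the spaces $H_0^1$ of the $k$-arcs. So $q_t^k(\eta,\eta')$ is the Dirichlet kernel $p_t^{[0,L_k]_D}$ when $\eta,\eta'$ lie in the same $k$-arc, and is zero otherwise.

\begin{proof}[Proof of Theorems~\ref{T:finite} and~\ref{T:limit}]
The semigroup of an orthogonal sum of forms is the orthogonal sum of their semigroups. Lemma~\ref{L:main} therefore gives
\begin{equation}\label{E:sum}
P_t^{F_m}f=\sum_{\chi\in\mcX}\big(Q_t^{|\chi|}f_\chi\big)\otimes\chi\qquad\text{in }L^2(F_m,\mu_m).
\end{equation}
The orthogonal projection onto $V_k$ averages over all labels after the $k$-th. Writing its kernel in two ways, we get
\[
e_k(w,w'):=\sum_{|\chi|\leq k}\chi(w)\chi(w')=N_k\,\mathbf 1\{w_\ell=w'_\ell\text{ for all }\ell\leq k\}.
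\]
Set $e_{-1}=0$. The terms of level $k$ in~\eqref{E:sum} then add up to the integral operator with kernel
\begin{equation}\label{E:h}
h_t^k(x,y)=\big(e_k(w,w')-e_{k-1}(w,w')\big)\,q_t^k(\eta,\eta').
\end{equation}
This function is continuous in $(t,\eta,w,\eta',w')$. It respects~\eqref{E:glue}: it vanishes if $\eta$ or $\eta'$ is in $G_k$, and otherwise the points $x,y$ determine their first $k$ labels. So it is continuous on $(0,\infty)\times F_m\times F_m$.

For $m=i$ finite, it follows that $p_t^{F_i}=\sum_{k\leq i}h_t^k$ is the heat kernel. The terms with $k<i$ add up to $p_t^{F_{i-1}}(\phi_i(x),\phi_i(y))$. The last term vanishes unless $x,y$ lie in the same $i$-bundle, and its first factor is $N_i-N_{i-1}$ in case (a) and $-N_{i-1}$ in case (b). This is Theorem~\ref{T:finite}.

Let $m=\infty$. From~\eqref{E:Dir} and $\sum_{r\geq1}e^{-rs}\leq(1+s^{-1})e^{-s}$ we obtain, for $k\geq1$,
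\begin{equation}\label{E:bound}
|q_t^k|\leq J_k\big(1+(J_k^2t)^{-1}\big)e^{-J_k^2t},\qquad |h_t^k|\leq N_k|q_t^k|,
\end{equation}
which also gives the estimate of~\cite[Corollary 3.3]{AR18}. By~\eqref{E:A} at time $t_0/2$, we have $|h_t^k|\leq C(t_0)J_ke^{-J_k^2t_0/2}$ for all $t\geq t_0$. These bounds are summable, because the $J_k$ are distinct integers. Hence $\sum_kh_t^k$ converges uniformly for $t\geq t_0$, and by~\eqref{E:sum} its sum is the heat kernel of $F_\infty$. Its partial sums are $p_t^{F_i}(\Phi_i(x),\Phi_i(y))$, and its terms with $k>i_*$ vanish. This proves~\eqref{E:limit} and~\eqref{E:istar}. Finally, $i_*=\infty$ forces $w=w'$ and, since $L_i\to0$, also $\eta=\eta'$.
\end{proof}

\subsection{Semigroup}

\begin{proof}[Proof of Proposition~\ref{P:Feller}]
We drop the superscript $F_m$. For $t>0$ and bounded Borel $f$, the function $T_tf$ is a continuous version of $P_tf$, because the kernel is continuous and $F_m$ is compact. This gives the strong Feller property. As $\mu_m$ has full support, it also turns almost everywhere statements about $P_t$ into pointwise statements about $T_t$. Thus symmetry, the semigroup law and the Markov property pass to $T_t$, while $T_t1=1$ and~\eqref{E:intertwine} follow from~\eqref{E:sum}.

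For $u\in H_k$, the spectral theorem gives $Q_t^ku\to u$ in $H^1(\Sone)$ as $t\to0$, and hence uniformly. By~\eqref{E:sum}, $T_tf\to f$ uniformly for $f\in\mcC$. This extends to $C(F_m)$, since $\mcC$ is dense and the $T_t$ are contractions.

Being a conservative Feller semigroup, $T_t$ is the transition semigroup of a Hunt process $X$ with infinite lifetime. Its form is regular, with core $\mcC$, and is local by its definition. A Hunt process with a regular local Dirichlet form has continuous paths from quasi-every, hence almost every, starting point~\cite[Theorem 4.5.1]{FOT94}. From any starting point, the law of $X_s$ is absolutely continuous for $s>0$, so the Markov property gives continuity on $[s,\infty)$. Let $s\to0$ and use the right continuity of the paths at $0$.
\end{proof}

The proofs are now complete. We close with three remarks that they do not depend on.

\begin{remark}[The Barlow--Evans process]
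The construction of~\cite{BE04,ES03} passes from the diffusion $X$ on $F_{i-1}$ to one on $F_i$ by keeping the new label $a$ until the hitting time $\sigma$ of $B_i$ and randomizing it afterwards. Its transition operator sends $f$ to
\[
(x,a)\mapsto\mathbb E_x[f(X_t,a);\,t<\sigma]+\mathbb E_x[\bar f(X_t);\,t\geq\sigma],
\]
where $\bar f$ is the mean of $f$ over the last label. To see that this is $T_t^{F_i}$, take $f=u\otimes\chi\in\mcC$. If $|\chi|<i$, then $\bar f=f$ and we get $T_t^{F_{i-1}}f$. If $|\chi|=i$, then $\bar f=0$. The angle of $X$ is a Brownian motion by~\eqref{E:intertwine}, and its labels are constant before $\sigma$, so we get $(Q_t^iu)\otimes\chi$. Both cases agree with~\eqref{E:sum}. The semigroup of the projective limit process is determined by~\eqref{E:intertwine}, so it is $T_t^{F_\infty}$.
\end{remark}

\begin{remark}[Positivity]
In the proof of~\cite[Proposition 5.2]{AR18}, positivity is deduced from the assertion that the antisymmetric part of a nonnegative function is nonnegative. That part has mean zero over the branches, so the assertion fails unless the part vanishes. The conclusion is nevertheless correct; here it follows from the Markov property of the form.
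\end{remark}

\begin{remark}[The growth assumption]
Condition~\eqref{E:A} is necessary for a continuous kernel on $F_\infty$. Indeed, such a kernel makes $P_t^{F_\infty}$ a Hilbert--Schmidt operator. By~\eqref{E:sum}, $e^{-J_k^2t}$ is an eigenvalue of multiplicity at least $N_k-N_{k-1}\geq N_k/2$, so $\sup_kN_ke^{-2J_k^2t}<\infty$.

Off the diagonal, no assumption is needed. We have $\int|e_k-e_{k-1}|(w,w')\,\nu(dw')\leq2$, and for $k\geq1$ the function $q_t^k(\eta,\cdot)$ vanishes outside one $k$-arc. So~\eqref{E:h} and~\eqref{E:bound} give
\[
\sup_x\|h_t^k(x,\cdot)\|_{L^1(\mu_\infty)}\leq2\pi\big(1+(J_k^2t)^{-1}\big)e^{-J_k^2t},
\]
which is always summable. Define $p_t^{F_\infty}(x,y)$ for $x\neq y$ by~\eqref{E:istar}. For bounded Borel $f$, the series~\eqref{E:sum}, summed by levels, then converges uniformly to $T_t^{F_\infty}f$. Thus $T_t^{F_\infty}f$ is a continuous version of $P_t^{F_\infty}f$, which is the only use made of the continuity of the kernel in the proof of Proposition~\ref{P:Feller}. That proposition therefore holds for all parameter sequences, with transition density~\eqref{E:istar}.
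\end{remark}

\end{document}
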